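# Zamolodchikov's C-theorem and the absence of phase transitions in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that a unitary two dimensional QFT with discrete spectrum on the circle and irreducible local fields has no phase transition at nonzero temperature. Its free energy is real-analytic and its correlation length is finite. The thermal C-function is either constant or has a strictly positive derivative at every temperature. Symmetry of the torus partition function alone already forces the finite volume energy levels to be analytic in the size of the system, and this excludes critical points. The proofs use neither a Lagrangian nor hydrodynamics.

## 1 Introduction

Zamolodchikov's theorem [1] gives a function on two dimensional QFTs which decreases along the renormalization group (RG) flow and is stationary only at fixed points. It has a thermal analog [2, 3], built from the free energy density $\mathcal F$:

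$$C(T)=\frac{6}{\pi T^2}\,[\mathcal F(0)-\mathcal F(T)] .\tag{1}$$

In a conformal field theory (CFT) this is the central charge. Zabzine [3] argued that the monotonicity of $C$ is tied to the analyticity of $\mathcal F$, that is, to the absence of phase transitions in one space dimension. He took analyticity over from lattice statistical mechanics, and noted that its extension to QFT is a nontrivial problem.

Monotonicity has since been related to causality. It follows if the energy density exceeds the pressure [4]. Delacrétaz, Fitzpatrick, Katz and Walters [5] showed that $\mathcal S/T$, where $\mathcal S$ is the entropy density, is also a C-function. Their inputs are that hydrodynamics applies and that sound is strictly slower than light.

The absence of transitions is widely expected, but the proofs known to us concern special systems. They cover quantum spin chains of finite range [6], scalar fields with polynomial or exponential interaction [7], and completely rational CFTs [8]. The lattice argument rests on a bound for the interaction energy across a cut, and no such bound holds in the continuum.

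Here we prove analyticity, absence of transitions and the strict C-theorem from general Euclidean axioms. Strict subluminality of sound is one of the conclusions.

The letter is organized as follows. In section 2 we state the axioms and the theorem, and prove monotonicity. In section 3 we prove that the energy levels are analytic. In section 4 we exclude level crossing in the ground state. In section 5 we prove strictness, show which hypotheses are needed, and discuss higher dimensions.

## 2 The C-theorem for 2D QFT

We use four assumptions.

**(A1) Torus.** A circle of length $L>0$ has a Hilbert space $\mathcal H_L$ with commuting self-adjoint energy and momentum operators $H_L,P_L$. The operator $e^{-tH_L}$ is trace class for all $t>0$. The two quantizations of a flat torus with sides $a,b$ agree:

$$\mathrm{Tr}\,e^{-b(H_a\cos\vartheta+iP_a\sin\vartheta)}=\mathrm{Tr}\,e^{-a(H_b\cos\vartheta-iP_b\sin\vartheta)},\qquad|\vartheta|<\pi/2 .\tag{2}$$

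We write $Z(a,b)=Z(b,a)$ for the value at $\vartheta=0$, and $E_0(L)\le E_1(L)\le\dots$ for the eigenvalues of $H_L$.

**(A2) Spectrum condition.** $H_L-E_0(L)\ge|P_L|$.

**(A3) Local fields.** Let $X$ be a finite configuration of bosonic local fields at distinct interior points $(\tau_j,x_j)$ of the cylinder $[0,t]\times\mathbb R/L\mathbb Z$. It has a bounded amplitude $U_t(X)$ on $\mathcal H_L$, with $U_t(\emptyset)=e^{-tH_L}$. Gluing cylinders multiplies amplitudes. Rotating $X$ by $x$ conjugates its amplitude by $e^{ixP_L}$.

The torus correlators $\langle X\rangle=\mathrm{Tr}\,U_t(X)$ are reflection positive. That is, if $\Theta$ reflects $x\to-x$ and conjugates the fields, the matrix $\langle\Theta X_i\cup X_j\rangle$ is positive semidefinite for configurations $X_i$ in the half $0<x<L/2$.

**(A4) Irreducibility.** No nontrivial closed subspace of $\mathcal H_L$ is invariant under all amplitudes with at most one insertion.

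Equation (2) is modular invariance, known at $\vartheta=0$ as Nelson's symmetry [9]. No scale invariance is assumed. Condition (A2) holds in unitary CFTs with equal left and right central charges, and in $P(\phi)_2$ [10]. Assumption (A3) is the flat cylinder part of Segal's picture of QFT [11]. Its positivity is that of the thermal state obtained by taking $x$ as Euclidean time. Assumption (A4) says that the theory does not decompose into separate "universes" [12].

For theories with fermions we take antiperiodic conditions on both cycles. We then impose (A4) only on the subspace $e^{iLP_L}=1$, which contains the ground states by (A2). The proofs are unchanged.

By (A1) the thermodynamic limit exists:

$$\mathcal F(T)=-\lim_{\ell\to\infty}\frac T\ell\log Z(\ell,1/T)=T\,E_0(1/T).\tag{3}$$

Each finite volume free energy is concave and non-increasing in $T$, and hence so is $\mathcal F$. Therefore $\mathcal F(0)=\lim_{T\to0}\mathcal F(T)$ is finite and $C\ge0$.

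**Theorem.**

1. *Under (A1) and (A2), $C$ is a convex non-increasing function of $1/T^2$.*
2. *Assume only the case $\vartheta=0$ of (A1). For every $t>0$, $\det(1-ze^{-tH_L})$ extends holomorphically to $\mathrm{Re}\,L>0$, $z\in\mathbb C$. Near any $L_0>0$, the levels below any fixed energy outside the spectrum of $H_{L_0}$ are given by finitely many real-analytic functions of $L$.*
3. *Under (A1)–(A4), the ground state of $H_L$ is unique for every $L$. The functions $\mathcal F$ and $C$ are real-analytic on $0<T<\infty$, and the thermal correlation length is finite at every temperature.*
4. *Under (A1)–(A4), either $C$ is constant, or*

$$\frac{dC}{dT}>0\quad\text{and}\quad\frac{d}{dT}\,\frac{\mathcal S}{T}>0\qquad\text{for every }T>0 .\tag{4}$$

Parts 2–4 are the new results. Part 1 is a rigorous form of the known monotonicity [3–5]. Its proof follows the idea that stability in all frames implies causality [13].

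*Proof of part 1.* Put

$$w=L^2=1/T^2,\qquad G(w)=-LE_0(L),\qquad\text{so that}\quad C=\frac6\pi\,[G(w)+w\mathcal F(0)] .\tag{5}$$

Let $Q^\pm_L=(H_L\pm P_L)/2$. By (A2), the operators $Q_L^\pm-E_0(L)/2$ are non-negative, and their sum is $H_L-E_0(L)$. With $\lambda=e^{i\vartheta}$, equation (2) reads

$$\mathrm{Tr}\,e^{-b(\lambda Q_a^++\lambda^{-1}Q_a^-)}=\mathrm{Tr}\,e^{-a(\lambda^{-1}Q_b^++\lambda Q_b^-)} .$$

Both sides converge locally uniformly for $\mathrm{Re}\,\lambda>0$, so the identity holds in this half-plane. Given $u,v>0$, choose $a=\ell$, $b=L=\sqrt{uv}$ and $\lambda=\sqrt{u/v}$. Then

$$\Xi_\ell(u,v):=\mathrm{Tr}\,e^{-uQ_\ell^+-vQ_\ell^-}=\mathrm{Tr}\,e^{-\ell K(u,v)},\qquad K(u,v)=\frac{vQ_L^++uQ_L^-}{L}.\tag{6}$$

By (A2), the lowest eigenvalue of $K$ is $(u+v)E_0(L)/2L$. Hence $\psi(u,v)=\lim_{\ell\to\infty}\ell^{-1}\log\Xi_\ell(u,v)$ satisfies

$$2v\,\psi(w/v,v)=\Big(1+\frac{v^2}{w}\Big)G(w).\tag{7}$$

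Hölder's inequality shows that $\log\Xi_\ell$ is convex in $u$. So (7) is convex in $w$ for every $v>0$. Letting $v\to0$, we find that $G$ is convex, and therefore so is $C$.

Finally, $C/w=\frac6\pi[\mathcal F(0)-\mathcal F(T)]$ tends to zero as $w\to\infty$. A convex function with this property is non-increasing. ∎

## 3 Analyticity of the free energy

The space $\mathcal H_L$ changes with $L$, and we have no operator to which perturbation theory could be applied. We work with the Fredholm determinant instead. One channel of the torus makes its coefficients holomorphic, and the other makes them very small on the real axis. Interpolating between two such bounds is the classical method for separately analytic functions [14].

**Lemma.** *For $u>0$, let $A(u)\ne0$ be a positive trace class operator on a Hilbert space that may depend on $u$. Suppose that each $\zeta_k(u)=\mathrm{Tr}\,A(u)^k$, $k\ge1$, extends holomorphically to $\mathrm{Re}\,u>0$ with*

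$$|\zeta_k(u)|\le\zeta_k(\mathrm{Re}\,u).$$

*Then $\det(1-zA(u))$ extends to a holomorphic function $\Delta(u,z)$ on $\{\mathrm{Re}\,u>0\}\times\mathbb C$. Moreover,*

$$\Delta(u,z)\neq0\qquad\text{for}\quad|z|<\|A(\mathrm{Re}\,u)\|^{-1}.\tag{8}$$

*Proof.* Define $d_n(u)$ by the formal series

$$\sum_{n\ge0}d_n(u)z^n=\exp\Big(-\sum_{k\ge1}\frac{\zeta_k(u)z^k}{k}\Big).\tag{9}$$

Each $d_n$ is a polynomial in $\zeta_1,\dots,\zeta_n$, so it is holomorphic.

Fix $0<\sigma_1<\sigma_2$, and let $M$ be the maximum of $\zeta_1$ on $[\sigma_1,\sigma_2]$. In the strip $\sigma_1\le\mathrm{Re}\,u\le\sigma_2$ we have $|\zeta_k(u)|\le\zeta_k(\mathrm{Re}\,u)\le M^k$. The series (9) is thus majorized by $1/(1-Mz)$, and

$$|d_n(u)|\le M^n\qquad\text{in the strip.}$$

For real $u$, the number $(-1)^nd_n(u)$ is the $n$-th elementary symmetric function of the eigenvalues of $A(u)$. These are non-negative, so

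$$|d_n(u)|\le M^n/n!\qquad\text{on }[\sigma_1,\sigma_2].$$

Now put $\kappa=\pi/(\sigma_2-\sigma_1)$ and

$$h(u)=e^{-\kappa|\mathrm{Im}\,u|}\sin\kappa(\mathrm{Re}\,u-\sigma_1).$$

In the upper and lower half-strips $h$ is harmonic. It vanishes on the vertical sides and lies between 0 and 1. Consequently $\log|d_n|-n\log M+h\log n!$ is subharmonic, bounded above, and non-positive on the boundary of each half-strip. The Phragmén–Lindelöf principle gives

$$|d_n(u)|\le M^n\,(n!)^{-h(u)} .\tag{10}$$

On compact subsets of the open strip, $h$ has a positive lower bound. So the left side of (9) converges locally uniformly for all $z$. Since $\sigma_1,\sigma_2$ are arbitrary, this defines $\Delta$ on the whole domain. For real $u$ it is the Fredholm determinant.

For $z$ as in (8), the series in the exponent of (9) converges absolutely. There $\Delta$ is an exponential and cannot vanish. ∎

*Proof of part 2.* Take $A(L)=e^{-tH_L}$. By the symmetry of $Z$,

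$$\zeta_k(L)=Z(L,kt)=\mathrm{Tr}\,e^{-LH_{kt}} .$$

The last expression is holomorphic for $\mathrm{Re}\,L>0$ and is bounded in modulus by its value at $\mathrm{Re}\,L$. The lemma gives the first statement.

Now set $t=1$. For real $L$ the zeros of $\Delta(L,\cdot)$ are the numbers $e^{E_n(L)}$, with multiplicity. Let $E$ lie outside the spectrum of $H_{L_0}$. For complex $L$ near $L_0$, the number of zeros in $|z|<e^E$ is constant. Their power sums are contour integrals over $|z|=e^E$, and so are holomorphic in $L$. These zeros are therefore the roots of a monic polynomial with holomorphic coefficients, and they have Puiseux expansions

$$z(L)=\sum_{j\ge0}a_j\,(L-L_0)^{j/m}.$$

Every branch is real for real $L$ on both sides of $L_0$. We can now use Rellich's argument [15]. Suppose that $a_j$ is the first nonzero coefficient with $j/m\notin\mathbb Z$. Reality for $L>L_0$ makes $a_0,\dots,a_j$ real. Reality for $L<L_0$ then makes $a_je^{i\pi j/m}$ real, which is impossible. So the roots are analytic, and so are their logarithms. ∎

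By (3), $\mathcal F$ is locally the minimum of finitely many analytic functions. Its singular points are isolated, and the phase on each side continues analytically through them. Thus the symmetry $Z(a,b)=Z(b,a)$ alone excludes a divergent specific heat, non-integer critical exponents and essential singularities.

Analytic continuation of levels in $L$ is a familiar tool in integrable models [16]. Part 2 shows that it does not depend on integrability.

## 4 Absence of phase transitions

The only singularity still allowed is a crossing of the lowest levels. We exclude it by reflection positivity. Spatial reflection positivity has been used before to study the ground states of $P(\phi)_2$ on a circle [10, 17]. The argument below needs no field measure.

*Proof of part 3.* Fix $L$ and subtract $E_0(L)$ from $H=H_L$. This multiplies the amplitudes by positive numbers and preserves (A3). Let $V$ be the finite dimensional space of ground states and $\Pi$ its projector. Then $e^{-RH}\to\Pi$ in trace norm as $R\to\infty$.

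For a configuration $X$ define

$$[X]=\Pi\,U_t(X)\,\Pi\in\mathrm{End}\,V .$$

This does not depend on $t$ or on translations of $X$ in $\tau$. If $X$ and $Y$ are placed a distance $R$ apart in $\tau$, then $[X\cup Y]\to[X][Y]$ as $R\to\infty$.

**Step 1: the operators $[X]$ with $X$ in either half of the cylinder span $\mathrm{End}\,V$.**

Let $\mathcal A$ be the algebra generated by the amplitudes with at most one insertion. It is spanned by the amplitudes of configurations with distinct $\tau_j$. The space $\mathcal M=\Pi\mathcal A\Pi$ is finite dimensional, hence closed. By the limit just noted, it is an algebra.

For $0\ne\xi\in V$, the space $\mathcal A\xi$ is dense by (A4). Thus $\mathcal M\xi=V$, and Burnside's theorem gives $\mathcal M=\mathrm{End}\,V$.

When the $\tau_j$ are distinct, $U_t(X)$ is a product of factors

$$e^{-\epsilon H+ix_jP}\,B_j\,e^{-\epsilon H-ix_jP},$$

with some $\epsilon>0$ and bounded operators $B_j$ independent of $x_j$. By (A2), these factors are holomorphic for $|\mathrm{Im}\,x_j|<\epsilon$. A linear functional which vanishes on $[X]$ whenever all $x_j\in(0,L/2)$ therefore vanishes on all of $\mathcal M$. The same holds for $(-L/2,0)$. This is the Reeh–Schlieder argument, and it proves Step 1.

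**Step 2: $\mathrm{End}\,V$ is commutative.**

Let $X$ lie in the half $0<x<L/2$, and let $Y,Y'$ lie in the opposite half. Take a torus of height $(2n+2)R$ with equally spaced slots $j=0,\dots,2n+1$. Let $W$ consist of $Y$ in slot $0$ and $Y'$ in slot $n+1$. Let $X_j$ be $X$ placed in slot $j$, and form the linear combination

$$O=\frac1n\sum_{j=1}^{n}X_j-\frac1n\sum_{j=n+2}^{2n+1}X_j .$$

Both $O$ and $\Theta W$ lie in the half $0<x<L/2$. Reflection positivity gives the Schwarz inequality

$$|\langle W\cup O\rangle|^2\le\langle W\cup\Theta W\rangle\,\langle\Theta O\cup O\rangle .\tag{11}$$

Let $R\to\infty$ at fixed $n$, and write $\mathrm{tr}$ for the trace on $V$. The first two correlators have limits independent of $n$:

$$\langle W\cup O\rangle\to\mathrm{tr}\,[Y][X][Y']-\mathrm{tr}\,[Y][Y'][X],$$

$$\langle W\cup\Theta W\rangle\to\mathrm{tr}\,[Y\cup\Theta Y]\,[Y'\cup\Theta Y'] .$$

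The correlator $\langle\Theta X_j\cup X_k\rangle$ tends to $\alpha=\mathrm{tr}\,[\Theta X\cup X]$ if $j=k$. If $j\neq k$ it tends to $\alpha'=\mathrm{tr}\,[\Theta X][X]$, whatever the order of $j$ and $k$, because the trace is cyclic. The coefficients in $O$ sum to zero, so

$$\langle\Theta O\cup O\rangle\to\frac2n\,(\alpha-\alpha').$$

Letting $n\to\infty$ in (11), we obtain

$$\mathrm{tr}\,[Y]\big([X][Y']-[Y'][X]\big)=0 .\tag{12}$$

By Step 1 and linearity, (12) holds for any three elements of $\mathrm{End}\,V$. All commutators therefore vanish, and $\dim V=1$.

The lowest level is now simple for every $L$. It is analytic by part 2, and so are $\mathcal F$ and $C$ by (3) and (1).

In the limit of infinite height, the normalized correlator $\langle X\rangle/\langle\emptyset\rangle$ becomes the number $[X]$. This is the thermal correlator on the line at $T=1/L$. For two configurations a distance $R$ apart, the connected correlator is bounded by a constant times $\|e^{-RH}-\Pi\|=e^{-R(E_1-E_0)}$. Since $E_1>E_0$, the correlation length is finite. ∎

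## 5 Thermodynamical properties of the C-function

Analyticity and monotonicity would still allow $dC/dT$ or $d(\mathcal S/T)/dT$ to vanish at isolated temperatures. To exclude this we use the bound (8). It gives an analog of the ridge property of characteristic functions [18].

*Proof of part 4.* Fix $w_0>0$. By part 3, $G$ extends holomorphically to a disc $B\subset\{\mathrm{Re}\,w>0\}$ centered at $w_0$.

Fix $v>0$ and apply the lemma to $A(u)=e^{-K(u,v)}$. Its hypotheses hold because $\zeta_k(u)=\Xi_k(u,v)$ by (6). For real $u$ we have $\|A(u)\|=e^{\psi(u,v)}$, so

$$\Delta\big(u,e^{-\psi(u,v)}\big)=0 .$$

Formula (7) continues $\psi(w/v,v)$ to all $w\in B$, and this equation persists by the identity theorem. Then (8) requires

$$\mathrm{Re}\,\psi(w/v,v)\le\psi(\mathrm{Re}\,w/v,v),\qquad w\in B .$$

The disc does not depend on $v$. Multiplying by $2v$ and letting $v\to0$, we find

$$\mathrm{Re}\,G(w)\le G(\mathrm{Re}\,w),\qquad w\in B.\tag{13}$$

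Suppose that $G''(w_0)=0$ and that $G$ is not affine. Then

$$G(w_0+\xi)=G(w_0)+G'(w_0)\,\xi+g\,\xi^n+O(\xi^{n+1}),$$

with $n\ge3$ and real $g\ne0$. Put $\xi=re^{i\theta}$ in (13) and let $r\to0$. This gives

$$g\cos n\theta\le g\cos^n\theta\qquad\text{for all }\theta .$$

Choose $\theta=2\pi/n$ if $g>0$, and $\theta=\pi/n$ if $g<0$. The left side equals $|g|$, while the right side has modulus less than $|g|$. This is a contradiction.

Since $G$ is convex and analytic on $(0,\infty)$, it is either affine or has $G''>0$ everywhere. In the first case $C$ is affine in $w$ and $C/w\to0$, so $C$ is constant. In the second case $dC/dw$ is strictly increasing and non-positive. It is therefore negative everywhere, which means $dC/dT>0$. Also, $-\mathcal F=T^2G(1/T^2)$ gives

$$\frac{\mathcal S}{T}=2(G-wG'),\qquad\frac{d}{dT}\,\frac{\mathcal S}{T}=\frac{4\,G''(w)}{T^5}>0 .\tag{14}$$

This proves (4). ∎

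So if $C$ is stationary at a single temperature, the equation of state is conformal at all temperatures. Otherwise the speed of sound obeys $v_s^2=\mathcal S/(T\,d\mathcal S/dT)<1$ at every temperature.

**Irreducibility is needed.** Take a finite direct sum of unitary CFTs with central charges $c_i$, and add $\rho_iL$ to the Hamiltonian of the $i$-th summand. The shift multiplies its contribution to both sides of (2) by $e^{-\rho_iab\cos\vartheta}$. The sum satisfies (A1)–(A3) but not (A4), and

$$-\mathcal F(T)=\max_i\Big(\frac{\pi c_i}{6}\,T^2-\rho_i\Big).\tag{15}$$

For suitable $\rho_i$ this has first order transitions. The crossings allowed by part 2 can therefore occur, and part 1 holds across them.

**Part 1 is sharp.** Convexity of $G$ in $w$ is equivalent to convexity of $-\mathcal F$ in $T^2$. Let $\varphi$ be any convex non-decreasing function on $[0,\infty)$. On a compact interval it is uniformly approximated by a maximum of finitely many affine functions with non-negative slopes.

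The slopes can in turn be approximated by $\pi c_i/6N$ with integers $c_i$ and a large $N$. Each such $c_i$ is realized by compact free bosons. Hence $\varphi(T^2)$ is a limit of functions $-\mathcal F/N$ of the form (15). Up to normalization and approximation, (A1) and (A2) put no further restriction on the free energy.

**Higher dimensions.** Compactify a $D$ dimensional theory on a transverse torus. Suppose that the resulting two dimensional theories obey (A1) and (A2), and that the free energy density converges as the transverse torus grows. Convexity survives the limit, so $-\mathcal F$ is convex in $T^2$. This gives $\mathcal F(0)-\mathcal F(T)\le T\mathcal S/2$. In terms of the energy density $\mathcal E=\mathcal F+T\mathcal S$, with $\mathcal E(0)=\mathcal F(0)$, it reads

$$\mathcal S(T)\le\frac2T\,[\mathcal E(T)-\mathcal E(0)] .\tag{16}$$

This is the usual causality bound. In [3] it was regarded as special to two dimensions. It holds in every dimension and through any phase transition. Analyticity need not survive the limit, since our estimates are not uniform in the transverse volume.

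The stronger statement that $[\mathcal F(0)-\mathcal F(T)]/T^D$ increases with $T$ is false for $D>2$ [19]. In infrared free gauge theories it fails at arbitrarily low temperature [4]. A first order transition, on the other hand, makes $\mathcal S$ jump upward, and with it the derivative of this function. The failure of monotonicity in higher dimensions is therefore a separate matter from the existence of phase transitions.

## 6 Conclusions

We have proved the analyticity of the free energy which was assumed in [3], for every two dimensional QFT satisfying (A1)–(A4). Symmetry of the torus makes the energy levels analytic. Reflection positivity and irreducibility keep the lowest level simple. Positivity in boosted frames then makes the C-function strictly monotonic, unless it is constant.

The axioms are hypotheses here, and we have not derived them from the Wightman axioms. They exclude continuous spectrum on the circle, and we have worked at zero chemical potential. When $C$ is constant, we obtain a conformal equation of state. We have not deduced conformal invariance of the correlators from these axioms alone.
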